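\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[round,comma]{natbib}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ba}{\mathrm{ba}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Existence of equilibria in all countable games:\\ a universal mixed extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A profile of finitely additive mixed strategies does not determine expected payoffs, because the product of the strategies has many extensions. We ask whether one extension can be fixed in advance so that every bounded game has a Nash equilibrium. No average of iterated integrals has this property. We prove that such a rule nevertheless exists for countable strategy sets and any finite number of players. For two players it can be chosen affine in each strategy, so that it defines a mixed extension in the usual sense. If there is a selective ultrafilter, as there is under the continuum hypothesis, the same holds for any number of players. The rule can then be chosen to treat the players symmetrically and to make limits of equilibria of truncated games exact equilibria. Conversely, this last property implies the existence of a Hausdorff ultrafilter. Under the continuum hypothesis we also construct one mixed extension in which every bounded Borel game on a given Polish space has an equilibrium.
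\end{abstract}

\section{Introduction}

The theorem of \citet{Nash50,Nash51} rests on a single rule for combining mixed strategies, the product measure. The rule is specified before the payoffs are, and under it every finite game has an equilibrium. \citet{Glicksberg} and \citet{Fan} showed that the same rule serves continuous games on compact sets. A large literature, including \citet{DM} and \citet{Reny}, has determined which discontinuities can be tolerated.

Some restriction on the payoffs is needed as long as mixed strategies are countably additive. The game of \citet{Wald}, in which the larger integer wins, has no value, and neither has the game of \citet{SW} on the unit square. It is therefore natural to admit finitely additive strategies. But the product of such strategies is determined only on finite unions of rectangles, and iterated integrals depend on their order. The mixed extension has to be defined before its equilibria can be studied.

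For zero-sum games, \citet{Yanovskaya} and \citet{Kindler} assigned a conventional payoff to the profiles at which the iterated integrals disagree. \citet{HS} fixed one order of integration. \citet{SS} averaged the two orders, so as to favor neither player, and obtained a value under an additional condition on the game.

For general games, \citet{Marinacci} and \citet{HSZ} considered payoffs whose expectation is the same under all extensions. \citet{CS} went beyond this class. They selected a product by averaging over all orders of integration, and proved existence when the strategy set is a countable amenable group with finite conjugacy classes and the payoffs are functions of the group operation. The problem of selecting a product, as they formulate it, is our starting point.

The existence theorems that cover all bounded games do not use a fixed mixed extension of this kind. \citet{Stinchcombe} represented limits of finite games by adding points to the strategy sets. \citet{FVZ} compared the upper integral of the equilibrium payoff with the lower integral of the payoff to a deviation; see \citet{Milchtaich} for another modified concept. The most general result is due to \citet{KPS}. For every bounded game they obtain a joint distribution that extends a product and is immune to pure deviations. That distribution is chosen together with the equilibrium. The same strategies may therefore produce different outcomes in different games, and finitely additive deviations are not evaluated.

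We show that the product can be chosen once and for all. On a countable strategy set there is a selection, independent of the payoffs, under which every bounded game has an exact Nash equilibrium against all finitely additive deviations. No algebraic or topological condition is imposed, and no point is added to the strategy set. For two players the selection can be made affine in each strategy. These two results use only the standard axioms of set theory (ZFC). For three or more players we obtain an affine selection from a selective ultrafilter, and we do not know whether that hypothesis can be removed. Under the continuum hypothesis we obtain an affine selection for all bounded Borel games on a Polish space.

Section~\ref{se:model} sets up the problem and states the main theorem. Section~\ref{se:lifting} establishes a lifting principle, and Section~\ref{se:proof} derives the main theorem. Section~\ref{se:complements} examines its hypotheses, and Section~\ref{se:examples} gives examples. Uncountable games are treated in Section~\ref{se:uncountable}, and Section~\ref{se:conclusions} concludes.

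\section{Universal products}\label{se:model}

The set of players is $P=\{1,\dots,N\}$, with $N\ge2$. All players have the same infinite set $S$ of pure strategies. A \emph{game} is a tuple $u=(u_i)_{i\in P}$ of functions $u_i:S^N\to[0,1]$. Any bounded payoffs can be rescaled to this range. We write $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$.

Let $\ba(S)=\ell^\infty(S)^*$ be the space of bounded finitely additive measures on all subsets of $S$, with the total variation norm. Let $\PP(S)$ be the set of probabilities in it. A measure is \emph{discrete} if it belongs to $\ell^1(S)$, and \emph{diffuse} if it vanishes on finite sets. Every measure is uniquely the sum of a discrete and a diffuse one. Limits of measures are weak* limits unless a norm is displayed. An ultrafilter is identified with the corresponding $\{0,1\}$-valued probability.

A discrete measure is a norm limit of finitely supported ones. Hence, for uniformly bounded integrands, integration against it commutes with all other integrals and with limits along ultrafilters. We use this fact repeatedly.

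Finitely supported measures will be called \emph{vectors}. For a tuple $p=(p_1,\dots,p_N)$ of vectors, $\otimes p$ is their ordinary product, and $f(p)=\int f\dd(\otimes p)$. The notation $f(x,p_{-i})$ means that $p_i$ is replaced by the point mass $\delta_x$. For finite $F\subset S$, an \emph{$\varepsilon$-equilibrium of $u$ on $F$} is a tuple $p$ of probability vectors supported in $F$ such that
\[
u_i(x,p_{-i})\le u_i(p)+\varepsilon\qquad\text{for all }i\in P,\ x\in F .
\]

\subsection{Orders of integration}

\begin{definition}
A \emph{selection} is a map $\boxtimes:\PP(S)^N\to\PP(S^N)$ such that
\begin{equation}\label{eq:rect}
\boxtimes(\mu_1,\dots,\mu_N)(A_1\times\dots\times A_N)=\mu_1(A_1)\cdots\mu_N(A_N)
\end{equation}
for all $A_1,\dots,A_N\subset S$. A \emph{product} is a selection that is affine in each argument. A profile $\mu\in\PP(S)^N$ is an \emph{equilibrium} of $u$ under $\boxtimes$ if
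\[
\int u_i\dd{\boxtimes}(\lambda,\mu_{-i})\le\int u_i\dd{\boxtimes}(\mu)\qquad\text{for all }i\in P,\ \lambda\in\PP(S).
\]
A selection is \emph{universal} if every game has an equilibrium under it.
\end{definition}

Each order of integration defines a product. So does the average of these products with respect to a probability $\nu$ on the orders. This is the family used by \citet{CS}. None of its members is universal.

\begin{example}\label{ex:none}
Let $S=\N$. Let $\theta$ be the $\nu$-probability that the integral of player~1 is inside that of player~2. Exchanging the two players if necessary, assume that $\theta>0$. Put
\[
u_1(x)=(1-1/x_1)\one_{\{x_1<x_2\}},\qquad u_2(x)=1-1/x_2,
\]
and give any other players constant payoffs. In an equilibrium $\mu_2$ must be diffuse. If $\mu_1$ has discrete part $a$ and diffuse part $d$, player~1 then receives
\[
\sum_{k}a(k)(1-1/k)+(1-\theta)\|d\| .
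\]
This is always less than $1$, and its supremum is $1$. So player~1 has no best reply.
\end{example}

\subsection{Countable games}

We call a product \emph{regular} if it has three further properties of the classical one:
\begin{itemize}
\item it commutes with permutations of the players;
\item for $J\subset P$, the marginal of $\boxtimes(\mu)$ on $S^J$ depends only on $(\mu_j)_{j\in J}$;
\item under $\boxtimes(\mu)$, every event determined by the coordinates in $J$ is independent of every event determined by the other coordinates.
\end{itemize}

A free ultrafilter $\U$ on $\N$ is \emph{selective} if, for every coloring of the pairs of integers with two colors, some member of $\U$ has all its pairs of one color. Selective ultrafilters exist under the continuum hypothesis and under Martin's axiom \citep{Booth}. Their existence is not provable in ZFC \citep{Kunen}.

\begin{theorem}\label{th:main}
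Let $S=\N$.
\begin{enumerate}[{\rm(a)}]
\item For $N=2$ there is a universal product.
\item For every $N$ there is a universal selection.
\item If $\U$ is a selective ultrafilter, then for every $N$ there is a regular universal product $\boxtimes$ with the following property. Let $u$ be any game, and let $p^n$ be an $\varepsilon_n$-equilibrium of $u$ on $[n]$, where $\varepsilon_n\to0$. Then $\mu=\lim_\U p^n$ is an equilibrium of $u$, and $\boxtimes(\mu)=\lim_\U\otimes p^n$.
\end{enumerate}
\end{theorem}

\begin{remark}
Classical equilibria are not lost. Suppose that $\mu_j$ is discrete for all $j\ne i$. For finite $K$, every set of profiles with $x_j\in K$ for all $j\neq i$ is a finite union of rectangles. So \eqref{eq:rect} forces $\boxtimes(\mu)$ to be the iterated integral, in any order. Hence a countably additive equilibrium of a countable game is an equilibrium, with the same payoffs, under every selection.
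\end{remark}

\section{A lifting principle for finite approximations}\label{se:lifting}

One would like to define the product of limits to be the limit of the products. The obstacle is that two sequences of strategies can have the same limit and yet interact differently with a third. We show that a condition on norms removes this obstacle.

Fix an ultrafilter $\U$ on a set $T$. A \emph{family} is a norm-bounded collection $\rho=(\rho^t)_{t\in T}$ of vectors. Put
\[
\bar\rho=\lim_\U\rho^t\in\ba(S),\qquad \|\rho\|_\U=\lim_\U\|\rho^t\|.
\]
Always $\|\bar\rho\|\le\|\rho\|_\U$. The family is \emph{null} if $\|\rho\|_\U=0$.

\begin{definition}
A set $E$ of families is \emph{faithful} if $\|\bar\rho\|=\|\rho\|_\U$ for every $\rho$ in the linear span of $E$.
\end{definition}

By continuity, it is enough to check linear combinations with rational coefficients. Now fix finite sets $F^t\subset S$, and let $V$ be the space of families with $\rho^t$ supported in $F^t$ for all $t$.

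\begin{theorem}\label{th:lifting}
Suppose that each $x\in S$ belongs to $F^t$ for $\U$-almost all $t$, and let $E\subset V$ be faithful. Then there is a regular product $\boxtimes$ with the following property. Let $u$ be a game and $p_1,\dots,p_N\in E$. Suppose that, for almost all $t$, the tuple $p^t$ is an $\varepsilon_t$-equilibrium of $u$ on $F^t$, where $\lim_\U\varepsilon_t=0$. Then $\bar p=(\bar p_1,\dots,\bar p_N)$ is an equilibrium of $u$, and $\boxtimes(\bar p)=\lim_\U\otimes p^t$.
\end{theorem}

We use two standard facts; see \citet{AB} and \citet{BB}.

First, a norm-closed subspace $B$ of $\ba(S)$ is a \emph{band} if $m\in B$ and $|m'|\le|m|$ imply $m'\in B$. There is then a linear projection $Q$ onto $B$ that vanishes on the measures singular to $B$ and satisfies $0\le Q\mu\le\mu$ for $\mu\ge0$. The projections of $\mu\geq0$ onto mutually singular bands have sum at most $\mu$.

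Second, if $|m'|\le|m|$, then $m'$ is a norm limit of measures $f|m|$ with $f$ a simple function. This is Bochner's finitely additive Radon--Nikodym theorem.

\begin{lemma}\label{le:band}
Let the finite sets $F^t$ be arbitrary and let $E\subset V$ be faithful. The closed linear span $B$ of $\{\one_A\bar\rho:\rho\in E,\ A\subset S\}$ is a band. There is a map $L:B\to V$, linear up to null families, such that
\begin{enumerate}[{\rm(i)}]
\item $\overline{Lm}=m$ for all $m\in B$;
\item $L\bar\rho-\rho$ is null for all $\rho\in E$;
\item $Lm\ge0$ whenever $m\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $B$ is stable under multiplication by simple functions. If $m\in B$, then $|m|$ is a norm limit of measures $(\one_A-\one_{S\setminus A})m$, so $|m|\in B$. By Bochner's theorem $B$ is a band.

For $\rho$ in the span of $E$ and a partition $A_1,\dots,A_k$ of $S$,
\[
\|\bar\rho\|=\sum_j\|\one_{A_j}\bar\rho\|\le\sum_j\|\one_{A_j}\rho\|_\U=\|\rho\|_\U=\|\bar\rho\|.
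\]
Hence equality holds term by term. Let $W$ be the span of the families $\one_A\rho$ with $\rho\in E$. Each element of $W$ has the form $\sum_j\one_{A_j}\rho_j$, where the $A_j$ partition $S$ and the $\rho_j$ lie in the span of $E$. It follows that $\rho\mapsto\bar\rho$ is an isometry on $W$ for the seminorm $\|\cdot\|_\U$.

The quotient of $V$ by the null families is an ultraproduct of Banach spaces, and is therefore complete. So the isometry maps the closure of $W$ in this quotient onto $B$. Let $Lm$ be a representative of the preimage of $m$. This gives linearity, (i) and (ii). If $m\ge0$, then
\[
\lim_\U\|(Lm)^t\|=\|m\|=m(S)=\lim_\U(Lm)^t(S).
\]
Thus the negative parts of the vectors $(Lm)^t$ form a null family, and we discard them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lifting}]
Take $B$ and $L$ from Lemma~\ref{le:band}, and let $Q$ be the projection onto $B$. Choose a point $x_A$ in each nonempty $A\subset S$. For $\mu\in\PP(S)$ and a finite partition $\A$ of $S$, define the nonnegative vector
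\[
\mu^{\A,t}=(LQ\mu)^t+\sum_{A\in\A}(\mu-Q\mu)(A)\,\delta_{x_A}.
\]
If $A$ is a union of cells of $\A$, then
\begin{equation}\label{eq:marg}
\lim_{t\to\U}\mu^{\A,t}(A)=\mu(A).
\end{equation}
In particular the total mass tends to $1$. Let $\mathcal R$ be an ultrafilter on the set of finite partitions that contains, for each partition, the set of its refinements. Define
\[
\boxtimes(\mu_1,\dots,\mu_N)=\lim_{\A\to\mathcal R}\ \lim_{t\to\U}\ \mu_1^{\A,t}\otimes\dots\otimes\mu_N^{\A,t}.
\]
By \eqref{eq:marg} this is a selection. For fixed $\A$, the family $(\mu^{\A,t})_t$ is affine in $\mu$ up to null families, and null families do not affect the inner limit. So $\boxtimes$ is a product. It is regular because the same construction is applied to each player, the masses tend to $1$, and ultrafilter limits are multiplicative.

Let $p$ be as in the statement. Since $\bar p_j\in B$, the family $((\bar p_j)^{\A,t})_t$ differs from $p_j$ by a null family. Hence $\boxtimes(\bar p)=\lim_\U\otimes p^t$. Now fix $i\in P$, $\lambda\in\PP(S)$ and $\A$. For almost all $t$ the vector $\lambda^{\A,t}$ is supported in $F^t$, and so
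\[
u_i(\lambda^{\A,t},p^t_{-i})\le\|\lambda^{\A,t}\|\,\bigl(u_i(p^t)+\varepsilon_t\bigr).
\]
Taking the two limits shows that the deviation $\lambda$ is not profitable.
\end{proof}

Faithful sets will be obtained by a gliding hump argument. The argument is classical, and its use along filters is the subject of \citet{ACKL}. We prove the version that we need.

Say that a bounded sequence $(\rho^n)$ of vectors \emph{splits} on an infinite set $M\subset\N$ if there are $a\in\ell^1(S)$ and pairwise disjoint finite sets $I_n$, $n\in M$, such that
\[
\|\rho^n-a-\one_{I_n}\rho^n\|\to0\qquad\text{as }n\to\infty\text{ in }M.
\]

\begin{lemma}\label{le:hump}
Let finitely many bounded sequences of vectors be given.
\begin{enumerate}[{\rm(i)}]
\item Every infinite subset of $\N$ has an infinite subset on which they all split, with the same sets $I_n$.
\item Every selective ultrafilter contains a set on which they all split.
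\item If $\rho$ splits on a member of a free ultrafilter $\U$, then $\|\bar\rho\|=\|\rho\|_\U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\U$ be a free ultrafilter containing the given set in case (i), and the given ultrafilter in case (ii). Let $C_n$ be the union of the supports of the first $n$ terms of the sequences. Each sequence $\rho$ has a pointwise $\U$-limit $a\in\ell^1(S)$, supported in $\bigcup_nC_n$. Call a pair $m<n$ \emph{good} if $\|\one_{C_m}(\rho^n-a)\|<1/m$ for each of the sequences.

For each $m$, the pair $m<n$ is good for almost all $n$. We can therefore choose inductively an infinite subset $M$ of the given set all of whose pairs are good. If $\U$ is selective, take instead a set $M\in\U$ whose pairs are all good or all bad; the second case is impossible. For $n\in M$ with predecessor $m$ in $M$, put $I_n=C_n\setminus C_m$, and put $I_{\min M}=\emptyset$. Then
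\[
\|\rho^n-a-\one_{I_n}\rho^n\|\le 1/m+\|\one_{S\setminus C_m}a\|\to0 .
\]
This proves (i) and (ii).

For (iii), fix a finite set $K$. Let $f$ be the sign of $a$ on $K$, the sign of $\rho^n$ on $I_n\setminus K$, and zero elsewhere. All but finitely many $I_n$ miss $K$, so
\[
\|\bar\rho\|\ge\int f\dd\bar\rho\ge\|a\|-2\|\one_{S\setminus K}a\|+\lim_\U\|\one_{I_n}\rho^n\|\ge\|\rho\|_\U-2\|\one_{S\setminus K}a\|.
\]
The last term can be made arbitrarily small.
\end{proof}

\section{Proof of the main result}\label{se:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(c)]
Take $T=\N$ and $F^n=[n]$. By Lemma~\ref{le:hump}(ii) and (iii), the whole space $V$ is faithful. Apply Theorem~\ref{th:lifting} with $E=V$. The resulting product is universal because, by Nash's theorem, every game has an equilibrium on each $[n]$.
\end{proof}

Without a selective ultrafilter we give each game an ultrafilter of its own, chosen so that different games use mutually singular diffuse measures. The finite approximations are adapted to one order of integration. We then modify the iterated integral only where some game requires it.

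\begin{lemma}\label{le:private}
Let $S=\N$. One can assign to each game $u$ a free ultrafilter $\U_u$ on $\N$ and a sequence $(p^n)$ of tuples of probability vectors such that the following hold. Here limits are along $\U_u$, and $v_i=\lim u_i(p^n)$.
\begin{enumerate}[{\rm(i)}]
\item There are discrete measures $a_i\ge0$ and vectors $0\le r_i^n\le p_i^n$ such that $\lim\|p_i^n-a_i-r_i^n\|=0$ and $d_i^u=\lim r_i^n$ is diffuse.
\item If $u\ne w$, then $d_i^u$ and $d_i^w$ are mutually singular.
\item $u_i(x,p^n_{-i})\le u_i(p^n)$ if $x\le n$ or $x$ is in the support of $p_i^n$.
\item If $d_k^u=0$ for all $k<i$, then $\lim\,\bigl(\sup_{x\in S}u_i(x,p^n_{-i})\bigr)\le v_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $u$ and $n$. For $i=N,N-1,\dots,1$ in turn, choose a finite set $X_i^n\supset[n]$ with the following property: for each $x\in S$ there is $x'\in X_i^n$ such that
\[
|u_i(x,\cdot)-u_i(x',\cdot)|\le1/n\quad\text{on }[n]^{i-1}\times X_{i+1}^n\times\dots\times X_N^n .
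\]
This is possible because a bounded subset of a finite-dimensional space is totally bounded. Let $p^n$ be a Nash equilibrium of $u$ restricted to $\prod_iX_i^n$. Then (iii) holds, and
\begin{equation}\label{eq:inner}
\sup_{x\in S}u_i(x,p^n_{-i})\le u_i(p^n)+\frac1n+\sum_{k<i}p_k^n(S\setminus[n]).
\end{equation}
By Lemma~\ref{le:hump}(i), the sequences $(p_i^n)_n$ split on an infinite set $M$, with discrete measures $a_i$ and common sets $I_n$. Put $r_i^n=\one_{I_n}p_i^n$ for $n\in M$, and $r_i^n=0$ otherwise. Any free ultrafilter containing $M$ gives (i). It also gives (iv): if $d^u_k=0$, then $p_k^n$ tends to $a_k$ in norm, so the corresponding term of \eqref{eq:inner} tends to zero.

It remains to obtain (ii). There are $\mathfrak c=2^{\aleph_0}$ games. List them in order type $\mathfrak c$ and choose the ultrafilters recursively. At the turn of $u$, take $\mathfrak c$ infinite sets $M_s\subset M$ with pairwise finite intersections. The sets $A_s=\bigcup_{n\in M_s}I_n$ also have pairwise finite intersections. Hence a nonnegative diffuse measure gives positive mass to $A_s$ for only countably many $s$. Fewer than $\mathfrak c$ games precede $u$, so some $A_s$ is null for all the earlier measures $d_i^w$. Let $\U_u$ be a free ultrafilter containing $M_s$. Then each $d_i^u$ is concentrated on $A_s$.
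\end{proof}

Write $\mu_i^u=\lim p_i^n=a_i+d_i^u$. Let $\Phi$ be the iterated integral with player~1 innermost and player~$N$ outermost:
\[
\int f\dd\Phi(m_1,\dots,m_N)=\int\dots\int f(x_1,\dots,x_N)\dd m_1(x_1)\dots\dd m_N(x_N).
\]
It is a positive multilinear map on $\ba(S)^N$.

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
A set consisting of one nonnegative family is faithful. For each game $u$ and $i=1,2$, apply Lemma~\ref{le:band} to $\U_u$ and $E=\{r_i\}$, with $F^n$ the support of $r_i^n$. We obtain the band $B_i^u$ generated by $d_i^u$, its projection $Q_i^u$, and a map $L_i$. On $B_1^u\times B_2^u$ define
\[
\Phi_u(m,m')=\lim_{\U_u}\,(L_1m)^n\otimes(L_2m')^n .
\]
This map is bilinear and positive, and it agrees with $\Phi$ on rectangles. Put
\begin{equation}\label{eq:two}
\boxtimes(\mu,\lambda)=\Phi(\mu,\lambda)+\sum_u(\Phi_u-\Phi)(Q_1^u\mu,Q_2^u\lambda).
\end{equation}
By Lemma~\ref{le:private}(ii), $\sum_uQ_1^u\mu\le\mu$ and $\sum_uQ_2^u\lambda\le\lambda$. So the series converges absolutely in norm, and
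\[
\sum_u\Phi(Q_1^u\mu,Q_2^u\lambda)\le\Phi(\mu,\lambda).
\]
Thus \eqref{eq:two} is nonnegative, satisfies \eqref{eq:rect}, and is affine in each argument.

We show that $\mu^u$ is an equilibrium of $u$. Note that $Q_i^u\mu_i^u=d_i^u$, and that $Q_i^w\mu_i^u=0$ for $w\ne u$. For $\mu\in\PP(S)$ and $m=Q_1^u\mu$, formula \eqref{eq:two} therefore becomes
\[
\boxtimes(\mu,\mu_2^u)=\Phi(\mu-m,\mu_2^u)+\Phi(m,a_2)+\Phi_u(m,d_2^u).
\]
Since $a_2$ is discrete, $\Phi(m,a_2)=\lim\,(L_1m)^n\otimes a_2$. Hence, for bounded $f$,
\begin{equation}\label{eq:dev1}
\int f\dd{\boxtimes}(\mu,\mu_2^u)=\lim\Bigl[\int f(x,p_2^n)\dd(\mu-m)(x)+f\bigl((L_1m)^n,p_2^n\bigr)\Bigr].
\end{equation}
In the same way, for $\lambda\in\PP(S)$ and $m'=Q_2^u\lambda$,
\begin{equation}\label{eq:dev2}
\int f\dd{\boxtimes}(\mu_1^u,\lambda)=\int\lim f(p_1^n,y)\dd(\lambda-m')(y)+\lim f\bigl(p_1^n,(L_2m')^n\bigr).
\end{equation}

Taking $\mu=\mu_1^u$ in \eqref{eq:dev1} gives $\boxtimes(\mu^u)=\lim\otimes p^n$, so the payoffs at $\mu^u$ are $v_1$ and $v_2$. For $f=u_1$ and any $\mu$, the right side of \eqref{eq:dev1} is at most $v_1$ by Lemma~\ref{le:private}(iv), whose hypothesis is empty for $i=1$. For $f=u_2$, Lemma~\ref{le:private}(iii) bounds the first term of \eqref{eq:dev2} by $v_2\|\lambda-m'\|$. It bounds the second by $v_2\|m'\|$, because $(L_2m')^n$ is nonnegative and is carried by the support of $p_2^n$. The sum of the two bounds is $v_2$.
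\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
Call a profile $\sigma$ \emph{adjacent} to $u$ if it differs from $\mu^u$ in at most one coordinate. Call it \emph{attached} to $u$ if, in addition, there are at least two players $j$ with $\sigma_j=\mu_j^u$ and $d_j^u\ne0$.

A profile adjacent to $u$ cannot be attached to a game $w\ne u$. Otherwise some $j$ would satisfy $\mu_j^u=\mu_j^w$ and $d_j^w\ne0$. This would give $d_j^u=d_j^w\neq0$, contrary to Lemma~\ref{le:private}(ii).

If $\sigma$ is attached to no game, put $\boxtimes(\sigma)=\Phi(\sigma)$. Suppose that $\sigma$ is attached to $u$. If $\sigma=\mu^u$, put $\boxtimes(\sigma)=\lim\otimes p^n$. If $\sigma=(\lambda,\mu^u_{-i})$ with $\lambda\ne\mu_i^u$, put
\begin{equation}\label{eq:outer}
\int f\dd{\boxtimes}(\sigma)=\int\lim f(x,p^n_{-i})\dd\lambda(x).
\end{equation}
This defines a selection.

Fix $u$. If $\mu^u$ is not attached to $u$, then at most one of its coordinates is not discrete, and $\Phi(\mu^u)=\lim\otimes p^n$. So in all cases the payoffs at $\mu^u$ are $v_1,\dots,v_N$.

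Consider a deviation $\sigma=(\lambda,\mu^u_{-i})$ with $\lambda\neq\mu_i^u$. Whenever \eqref{eq:outer} holds, the deviation yields at most $v_i$ by Lemma~\ref{le:private}(iii). This covers the case where $\sigma$ is attached to $u$. Otherwise $\boxtimes(\sigma)=\Phi(\sigma)$, and at most one player $j\ne i$ has $d_j^u\ne0$. If there is no such player, or if $j<i$, then \eqref{eq:outer} holds again. If $j>i$, the deviation yields
\[
\lim\int u_i(x,p^n_{-i})\dd\lambda(x),
\]
which is at most $v_i$ by Lemma~\ref{le:private}(iv).
\end{proof}

\section{Some complements}\label{se:complements}

\subsection{Different strategy sets}

The results on products also apply when player $i$ is confined to a nonempty set $S_i\subset S$. Rescale the payoffs on $\prod_iS_i$ to $[1/2,1]$. At all other profiles, let $u_i(x)=0$ if $x_i\notin S_i$, and $u_i(x)=1/2$ if $x_i\in S_i$. By affinity and \eqref{eq:rect}, player $i$ gains by moving any mass that lies outside $S_i$ to a point of $S_i$. So every equilibrium of the enlarged game satisfies $\mu_i(S_i)=1$, and is an equilibrium of the original game.

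\subsection{Smaller classes of games}

No additional axiom is needed to serve $\aleph_1$ games with one product.

\begin{lemma}\label{le:tower}
Let $E$ be a set of at most $\aleph_1$ bounded sequences of vectors. Then $E$ is faithful for some free ultrafilter on $\N$.
\end{lemma}

\begin{proof}
List the rational linear combinations of elements of $E$ as $\rho_\alpha$, $\alpha<\omega_1$. We choose infinite sets $M_\alpha$ such that $\rho_\alpha$ splits on $M_\alpha$ and $M_\alpha\setminus M_\beta$ is finite for $\beta<\alpha$. At stage $\alpha$ there are countably many earlier sets. Diagonalization gives an infinite set that is contained in each of them up to a finite set, and we apply Lemma~\ref{le:hump}(i) to it. Finally, take a free ultrafilter containing every $M_\alpha$ and use Lemma~\ref{le:hump}(iii).
\end{proof}

\begin{proposition}\label{pr:aleph}
For any class of at most $\aleph_1$ games on $\N$, there is a regular product under which each of them has an equilibrium.
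\end{proposition}

\begin{proof}
For each game in the class, choose an equilibrium on each $[n]$. Apply Lemma~\ref{le:tower} and Theorem~\ref{th:lifting} to the resulting sequences of strategies.
\end{proof}

\subsection{Limits of truncated games}

The full conclusion of Theorem~\ref{th:main}(c) does require a special ultrafilter. A free ultrafilter $\U$ on $\N$ is \emph{Hausdorff} if any two functions $f,g:\N\to\N$ with the same image ultrafilter $f(\U)=g(\U)$ agree on a member of $\U$ \citep{DF}.

\begin{proposition}\label{pr:hausdorff}
Let $\boxtimes$ be a selection on $S=\N$. Suppose that every game $u$ has an equilibrium $\mu$ such that $\boxtimes(\mu)$ is a cluster point of a sequence $\otimes p^n$, where $p^n$ is an equilibrium of $u$ on $[n]$. Then there is a Hausdorff ultrafilter.
\end{proposition}

\begin{proof}
Players other than $1$ and $2$ are given the strictly dominant action $1$ and omitted from the notation. For $f:\N\to\N$ with $f(n)\le n$, define
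\[
u_1^f(x,y)=\one_{\{x>y\}}+\tfrac12\one_{\{x=f(y)\}},\qquad
u_2^f(x,y)=\tfrac12\bigl(1-1/y+\one_{\{y>x\}}\bigr).
\]
The only equilibrium on $[n]$ is $(f(n),n)$. So there is a free ultrafilter $\U_f$ such that $(f(\U_f),\U_f)$ is an equilibrium of $u^f$ whose outcome is concentrated on $\{x=f(y)\}$. Write $\U=\U_{\mathrm{id}}$, and let $\tau=\boxtimes(\U,\U_f)$.

In $u^f$, player~1 receives $1/2$ and can deviate to $\U$. Hence $\tau\{x>y\}\le1/2$. In $u^{\mathrm{id}}$, player~2 receives $1/2$ and can deviate to $\U_f$. Hence $\tau\{y>x\}=0$. The diagonal therefore has positive $\tau$-measure. If some set $A$ belonged to $\U$ but not to $\U_f$, then $\tau$ would be concentrated on $A\times(\N\setminus A)$, which misses the diagonal. Thus $\U_f=\U$ for every $f$.

Suppose that $f(n),g(n)\le n$ and $f(\U)=g(\U)$. Then $\boxtimes(f(\U),\U)$ is concentrated on both $\{x=f(y)\}$ and $\{x=g(y)\}$. So $f=g$ almost everywhere.

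Now let $f$ and $g$ be arbitrary, with $f(\U)=g(\U)$. Let $h(k)$ be the position of the first occurrence of $k$ in the list $f(1),g(1),f(2),g(2),\dots$, and let $h(k)=1$ if $k$ does not occur. The functions $h\circ f$ and $h\circ g$ have the same image ultrafilter, so they have the same parity almost everywhere. They are bounded by $2n$, so the previous paragraph applies to $\lceil (h\circ f)/2\rceil$ and $\lceil (h\circ g)/2\rceil$. Hence $h\circ f=h\circ g$ almost everywhere. Since $h$ is injective on the values in the list, $f=g$ almost everywhere.
\end{proof}

According to \citet{Cancino}, it is consistent with ZFC that there is no Hausdorff ultrafilter. Granting that result, which is not used elsewhere in this paper, the existence of a selection as in Proposition~\ref{pr:hausdorff} is independent of ZFC, already for two players.

\section{Examples}\label{se:examples}

In this section $\U$ is selective and $\boxtimes$ is the product constructed for Theorem~\ref{th:main}(c). Equilibria are found by solving the truncated games.

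\begin{example}[The game of Example~\ref{ex:none}]
On $[n]$, with $n\geq2$, the profile $(n-1,n)$ is an equilibrium. So $(\lim_\U\delta_{n-1},\U)$ is an equilibrium under $\boxtimes$, and both players receive $1$.
\end{example}

\begin{example}[Wald's game]
The larger integer receives $1$, the smaller receives $0$, and a tie gives $1/2$ to each player. The profile $(n,n)$ is an equilibrium on $[n]$. Hence $(\U,\U)$ is an equilibrium, and it produces a tie with probability one.

No strategy beats $\U$, not even $\lim_\U\delta_{n+1}$, because the construction represents every strategy by vectors supported in $[n]$. In particular, the product does not commute with a relabelling of the actions of one player alone.
\end{example}

\begin{example}[Symmetric games]
The truncations of a symmetric game have symmetric equilibria \citep{Nash51}. So every bounded symmetric countable game has a symmetric equilibrium under $\boxtimes$.
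\end{example}

\begin{example}[A fair minimax theorem]
Let $N=2$, $u_1=g$ and $u_2=1-g$. Under $\boxtimes$ the game has a value $\operatorname{val}(g)$, and both players have optimal strategies. Exchanging the roles of the players gives the payoff $g^*(x,y)=1-g(y,x)$. By regularity, $\operatorname{val}(g^*)=1-\operatorname{val}(g)$. This is the kind of impartiality sought by \citet{SS}, here with no condition on $g$.
\end{example}

\section{Uncountable games}\label{se:uncountable}

Proposition~\ref{pr:aleph} extends to the first uncountable cardinal, still without additional axioms.

\begin{theorem}\label{th:uncountable}
Let $|S|\le\aleph_1$. For any class of at most $\aleph_1$ games on $S$, there is a regular product under which each of them has an equilibrium.
\end{theorem}

A Polish space has at most $\mathfrak c$ points and carries at most $\mathfrak c$ real Borel functions. We therefore obtain the following.

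\begin{corollary}\label{co:borel}
Assume the continuum hypothesis, and let $S$ be an infinite Polish space. For every $N$ there is a regular product under which every game with bounded Borel payoffs has an equilibrium.
\end{corollary}

A sequence of finite sets cannot exhaust an uncountable set, so Lemma~\ref{le:hump} is no longer sufficient. We build approximate equilibria in two parts. The first part depends only on an integer $n$, and is handled by Lemma~\ref{le:tower}. The second can be moved outside any countable set, so its successive copies can be given disjoint supports. From now on $|S|=\aleph_1$, and the games are $u^\gamma$, $\gamma<\omega_1$.

\begin{definition}
A \emph{pattern} $\pi$ consists of a finite set $K\subset S$, called its \emph{core}, a finite set $G\subset\omega_1$, and, for each $\gamma\in G$, a tolerance $\varepsilon^\gamma>0$ and an $N$-tuple $a^\gamma$ of nonnegative vectors supported in $K$.

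Let $F\subset S$ be finite and $C\subset S$ countable. An \emph{$(F,C)$-completion} of $\pi$ consists of a finite set $H\subset S\setminus C$ and $N$-tuples $h^\gamma$ of nonnegative vectors supported in $H$, such that $a^\gamma+h^\gamma$ is an $\varepsilon^\gamma$-equilibrium of $u^\gamma$ on $K\cup F\cup H$ for every $\gamma\in G$.

Let $D\supset K$ be countable. The pattern is \emph{free outside $D$} if it has an $(F,C)$-completion for every finite $F\subset S\setminus D$ and every countable $C$. A pattern $\pi'$ \emph{extends $\pi$ over $D$} if $K'\cap D=K$, $G'\supset G$, and the data attached to each $\gamma\in G$ are unchanged.
\end{definition}

A completion remains one when $F$ or $C$ is made smaller. A pattern that is free outside $D$ is free outside every larger countable set. The main step is that one more game can always be added to a free pattern.

\begin{lemma}\label{le:extend}
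Let $\pi$ be free outside $D$. Let $\beta\notin G$, let $\varepsilon>0$, and let $F_0\subset S\setminus D$ be finite. Then some pattern $\pi'$ extends $\pi$ over $D$, satisfies
\[
G'=G\cup\{\beta\},\qquad\varepsilon^\beta=\varepsilon,\qquad K'\supset F_0,
\]
and is free outside a countable set $D'\supset D$.
\end{lemma}

\begin{proof}
For each finite $K'\supset F_0$ with $K'\cap D=K$, fix an integer $m>4N|K'|/\varepsilon$. Let $\Pi(K')$ consist of the patterns with core $K'$ obtained by adding to $\pi$ the index $\beta$, the tolerance $\varepsilon$, and a tuple $a^\beta$ with entries in $\{0,1/m,\dots,1\}$. This set is finite.

Suppose that the lemma fails, and let $D'\supset D\cup K'$ be countable. Each member of $\Pi(K')$ then lacks an $(F,C)$-completion for some pair with $F\cap D'=\emptyset$. By taking unions we find one pair that works for all members. We may enlarge it so that $F\ne\emptyset$ and $C\supset D'\cup F$.

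Fix an integer $r\ge1+4N/\varepsilon$. Start from $K_1=K\cup F_0$ and $D_1=D\cup F_0$. For $j=1,\dots,r$, choose a nonempty finite set $F_j\subset S\setminus D_j$ and a countable set $D_{j+1}\supset D_j\cup F_j$ such that
\begin{equation}\label{eq:blocked}
\text{no member of $\Pi(K_j)$ has an $(F_j,D_{j+1})$-completion,}
\end{equation}
and put $K_{j+1}=K_j\cup F_j$.

Since $\pi$ is free outside $D$, it has a $(K_{r+1}\setminus K,D_{r+1})$-completion, given by a set $H_0$ and tuples $h^\gamma$. Let $q$ be a Nash equilibrium of $u^\beta$ on $Y=K_{r+1}\cup H_0$. The sets $F_1,\dots,F_r$ are disjoint, so some $j$ with $1\le j\le r-1$ satisfies
\[
\sum_{i\in P}q_i(F_j)\le\frac N{r-1}\le\frac\varepsilon4 .
\]
Put $H=F_{j+1}\cup\dots\cup F_r\cup H_0$. This set is nonempty and misses $D_{j+1}$, and $Y$ is the disjoint union of $K_j$, $F_j$ and $H$.

Round the entries of $q$ on $K_j$ down to the grid used for $\Pi(K_j)$. Move the mass lost in rounding, together with all the mass on $F_j$, to a point of $H$. Write the resulting profile as $a^\beta+h^\beta$, with $a^\beta$ supported in $K_j$ and $h^\beta$ in $H$. Summed over the players, the mass moved is at most $\varepsilon/2$. So each payoff, with or without a unilateral deviation, changes by at most $\varepsilon/2$. Thus $a^\beta+h^\beta$ is an $\varepsilon$-equilibrium of $u^\beta$ on $Y$.

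For $\gamma\in G$, the profile $a^\gamma+h^\gamma$ is already an $\varepsilon^\gamma$-equilibrium on $Y$, and $h^\gamma$ is supported in $H_0\subset H$. We have found an $(F_j,D_{j+1})$-completion of a member of $\Pi(K_j)$. This contradicts \eqref{eq:blocked}.
\end{proof}

\begin{lemma}\label{le:coherent}
There are increasing countable sets $D_\alpha$, $\alpha<\omega_1$, with union $S$, and patterns $\pi_{\alpha,n}$, $n\in\N$, with cores $K_{\alpha,n}$ and index sets $G_{\alpha,n}\subset\alpha$, such that:
\begin{enumerate}[{\rm(i)}]
\item $\pi_{\alpha,n}$ is free outside $D_\alpha$;
\item each point of $D_\alpha$ belongs to $K_{\alpha,n}$ for all large $n$;
\item if $\beta<\alpha$, then $\pi_{\alpha,n}$ extends $\pi_{\beta,n}$ over $D_\beta$ for all large $n$;
\item $\alpha\in G_{\alpha+1,n}$, with tolerance $1/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $S=\{s_\alpha:\alpha<\omega_1\}$. Begin with $D_0=\emptyset$ and empty patterns. Note that, for $D\subset D'$, an extension over $D'$ of an extension over $D$ is again an extension over $D$.

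To pass from $\alpha$ to $\alpha+1$, apply Lemma~\ref{le:extend} successively for $n=1,2,\dots$ to $\pi_{\alpha,n}$ and $D_\alpha$, with $\beta=\alpha$ and $\varepsilon=1/n$. Call the resulting pattern $\pi_{\alpha+1,n}$ and the resulting set $D'_n$, and fix an enumeration of $D'_n$. At step $n$, let $F_0$ consist of $s_\alpha$ and the first $n$ points of each of $D'_1,\dots,D'_{n-1}$, with the points of $D_\alpha$ removed. Put $D_{\alpha+1}=\bigcup_nD'_n$. Then $s_\alpha\in D_{\alpha+1}$, and the choice of $F_0$ gives (ii). The other properties follow from Lemma~\ref{le:extend}.

At a limit ordinal $\alpha$, take a strictly increasing sequence $(\alpha_k)$ with supremum $\alpha$. Choose $1=n_1<n_2<\cdots$ such that $\pi_{\alpha_k,n}$ extends $\pi_{\alpha_j,n}$ over $D_{\alpha_j}$ whenever $j<k$ and $n\ge n_k$. Put
\[
D_\alpha=\bigcup_kD_{\alpha_k},\qquad \pi_{\alpha,n}=\pi_{\alpha_k,n}\quad\text{for }n_k\le n<n_{k+1}.
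\]
Property (i) is inherited. Property (iii) holds for $\beta=\alpha_j$ by construction, and hence for every $\beta<\alpha$. It implies (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:uncountable}]
By Proposition~\ref{pr:aleph} we may assume that $|S|=\aleph_1$. Order $T=\omega_1\times\N$ lexicographically, so that each element has countably many predecessors. For each $(\xi,n)$ in turn, choose an $(\emptyset,C)$-completion of $\pi_{\xi,n}$, where $C$ is the union of $D_\xi$ and all the sets $H$ chosen earlier. Denote its set by $H^{\xi,n}$ and its tuples by $h^{\gamma,\xi,n}$. The sets $H^{\xi,n}$ are pairwise disjoint, and $H^{\xi,n}$ misses $D_\xi$. Put
\[
F^{\xi,n}=K_{\xi,n}\cup H^{\xi,n}.
\]

Let $p^{\gamma,\xi,n}$ be the profile that this completion assigns to $\gamma$, or zero if $\gamma\notin G_{\xi,n}$. Let $a^{\gamma,n}$ be the tuple attached to $\gamma$ in $\pi_{\gamma+1,n}$. By Lemma~\ref{le:coherent}(iii) and (iv), for each $\xi>\gamma$ and all large $n$,
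\begin{equation}\label{eq:twoparts}
p^{\gamma,\xi,n}=a^{\gamma,n}+h^{\gamma,\xi,n},
\end{equation}
and this profile is a $1/n$-equilibrium of $u^\gamma$ on $F^{\xi,n}$.

By Lemma~\ref{le:tower}, the sequences $(a_i^{\gamma,n})_n$, for $i\in P$ and $\gamma<\omega_1$, form a faithful set for some free ultrafilter $\mathcal V$ on $\N$. Let $\mathcal W$ be an ultrafilter on $\omega_1$ containing all complements of countable sets. Define the ultrafilter $\U$ on $T$ by
\[
\lim_{(\xi,n)\to\U}=\lim_{\xi\to\mathcal W}\ \lim_{n\to\mathcal V}.
\]
By Lemma~\ref{le:coherent}(ii), each point of $S$ belongs to $F^{\xi,n}$ for $\U$-almost all $(\xi,n)$. In view of Theorem~\ref{th:lifting}, it remains to show that the families $(p_i^{\gamma,\xi,n})_{(\xi,n)\in T}$ form a faithful set.

Let $\rho$ be a linear combination of them, involving only indices $\gamma<\alpha$. By \eqref{eq:twoparts}, for each $\xi\ge\alpha$ and all large $n$,
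\[
\rho^{\xi,n}=b^n+g^{\xi,n}.
\]
Here $(b^n)$ is a linear combination of the sequences $(a_i^{\gamma,n})_n$. It does not depend on $\xi$, and it is supported in $D_\alpha$. The vector $g^{\xi,n}$ is the restriction of $\rho^{\xi,n}$ to $H^{\xi,n}$.

Given $\eta>0$, the choice of $\mathcal V$ provides $f:D_\alpha\to[-1,1]$ such that
\[
\lim_{\mathcal V}\int f\dd b^n\ge\lim_{\mathcal V}\|b^n\|-\eta .
\]
The sets $H^{\xi,n}$ with $\xi\ge\alpha$ are disjoint from each other and from $D_\alpha$. So we can extend $f$ to $S$ by the sign of $g^{\xi,n}$ on each of them, and by zero elsewhere. Then
\[
\|\bar\rho\|\ge\int f\dd\bar\rho\ge\lim_{\mathcal V}\|b^n\|-\eta+\lim_\U\|g^{\xi,n}\|=\|\rho\|_\U-\eta .
\]
Since $\eta$ is arbitrary, the set is faithful.
\end{proof}

\section{Conclusions}\label{se:conclusions}

The ambiguity in the product of finitely additive strategies can be resolved before the game is known, in such a way that Nash's theorem holds for all bounded countable games. Under the continuum hypothesis the same is true for all bounded Borel games.

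The theorems of \citet{Marinacci}, \citet{HSZ} and \citet{CS} keep a simple rule for computing payoffs and restrict the class of games. We remove the restriction, so that, for instance, games on arbitrary countable groups are covered. Example~\ref{ex:none} shows that averages of iterated integrals must then be given up. Our products depend on ultrafilters and on the labelling of the actions. We also obtain no description of the equilibria as explicit as the one by invariant means in \citet{CS}.

Taking limits of equilibria of finite games is an established idea; see \citet{SimonS}, \citet{Stinchcombe} and \citet{KPS}. What is added here is that the limits for all games can be made equilibria of one mixed extension, in which every profile of finitely additive strategies has an outcome. In other respects the theorem of \citet{KPS} is more general, since it allows arbitrary sets of players and actions. Fixing the product does not avoid the conflict between universal existence and the exclusion of dominated actions found by \citet{Whitmeyer}.

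Two questions remain open. The first is whether ZFC proves that there is a universal product for three players with countable strategy sets. By Proposition~\ref{pr:aleph}, an obstruction would have to involve at least $\aleph_2$ games. The second is whether the continuum hypothesis can be removed from Corollary~\ref{co:borel}.

\end{document}
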